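\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{question}[equation]{Question}

\newcommand{\Var}{\mathcal{V}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Zeta}{\boldsymbol{\zeta}}
\newcommand{\Kh}{\widehat{K}}
\newcommand{\op}{\mathrm{op}}
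\newcommand{\DM}{\mathrm{DM}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Perf}{Perf}

\title{Fields of Definition of Derived Zeta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campbell, Wolfson and Zakharevich lifted the zeta function of varieties over $\F_q$, $q=p^f$, to a map of spectra $K(\Var_{\F_q})\to K(\Aut(\Z_\ell))$ for each prime $\ell\neq p$, and asked in what sense these lifts are independent of $\ell$. We show that all of them, together with their $p$-adic analogue, arise by extension of scalars from one map of spectra with coefficients in $\Oc_E[1/p]$, for an explicit number field $E$. In positive degrees, a number field can serve as the field of coefficients if and only if it is totally imaginary. In particular, the derived zeta function is not defined over $\Q$. We determine the degrees in which it has rational values: this holds on $K_n$ exactly when $n\not\equiv5,6\pmod 8$, or $n\equiv 6\pmod 8$ and $q$ is a power of $4$. The proofs use neither conjectures on algebraic cycles nor resolution of singularities in positive characteristic.
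\end{abstract}

\maketitle

\section{Introduction}

A motivic measure is a homomorphism out of the Grothendieck group $K_0(\Var_k)$ of varieties over a field $k$. When $k=\F_q$, with $q=p^f$, the basic example is the zeta function. Write $\Aut(R)$ for the category of finitely generated $R$-modules with an automorphism. For every prime $\ell\neq p$, the zeta function is the characteristic polynomial of the measure
\[
K_0(\Var_k)\to K_0(\Aut(\Q_\ell)),\qquad [X]\mapsto\sum_i(-1)^i\,[H^i_c(X_{\bar k};\Q_\ell),\mathrm{Frob}_q].
\]
These measures all come from a single homomorphism $K_0(\Var_k)\to K_0(\Aut(\Q))$. This is so even though, by Serre's example of a supersingular elliptic curve, the cohomology groups have no natural rational form.

Zakharevich \cite{Zak1} and Campbell \cite{Cam} exhibited $K_0(\Var_k)$ as $\pi_0$ of a spectrum $K(\Var_k)$. The main theorem of Campbell, Wolfson and Zakharevich \cite[Theorem 1.1 and Corollary 1.2]{CWZ} lifts compactly supported $\ell$-adic cohomology to this spectrum. Over $\F_q$ the result is the \textsl{derived $\ell$-adic zeta function}
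\[
\Zeta_\ell\colon K(\Var_k)\to K(\Aut(\Z_\ell)).
\]
Braunling, Groechenig and Nanavaty \cite{BGN} and Lieber \cite{Lie} later constructed derived measures with values in Voevodsky motives. Applying rigid cohomology to these gives a map
\[
\Zeta_p\colon K(\Var_k)\to K(\Aut(\Q_q)),
\]
where $\Q_q$ is the unramified extension of $\Q_p$ with residue field $\F_q$. Nanavaty \cite{Nan} lifted the Gillet--Soul\'e measure over fields with resolution of singularities, and Zakharevich \cite{Zak2} built a derived zeta function of a different kind from point counts.

In \cite{CWZ} the maps $\Zeta_\ell$ are compared only on $\pi_0$, and \cite[Remark 7.2]{CWZ} raises the problem of formulating and proving their independence of $\ell$ in higher degrees. Motives give a common source for the $\Zeta_\ell$, but we know of no earlier result which descends their coefficients to a number field. Our first theorem does this, integrally and at the level of spectra. We write $-\otimes A$ for composition with extension of scalars to $A$.

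\begin{theorem}\label{thm:main}
Let $k=\F_q$. Let $E$ be a totally imaginary number field whose residue fields of characteristic $p$ all contain $\F_q$. There is a map of spectra
\[
\Zeta\colon K(\Var_k)\to K(\Aut(\Oc_E[1/p]))
\]
such that, for every prime $\ell\ne p$ and every place $\lambda\mid\ell$ of $E$, the square
\[
\xymatrix@C3em{
K(\Var_k)\ar[r]^-{\Zeta}\ar[d]_{\Zeta_\ell}&K(\Aut(\Oc_E[1/p]))\ar[d]\\
K(\Aut(\Z_\ell))\ar[r]&K(\Aut(\Oc_\lambda))}
\]
commutes up to homotopy. Moreover, $\Zeta\otimes E_\lambda\simeq\Zeta_p\otimes E_\lambda$ for every $\lambda\mid p$ and every embedding $\Q_q\to E_\lambda$ over $\Q_p$.
\end{theorem}

For $q\geq4$ one can take $E=\Q(\mu_{q-1})$. For $q=p$ any imaginary quadratic field will do. The statement one would most like has $E=\Q$, but it is false. In positive degrees we can say exactly which fields work. Put $L_\ell=\Q_\ell$ for $\ell\neq p$ and $L_p=\Q_q$.

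\begin{theorem}\label{thm:fields}
Let $k=\F_q$. The following conditions on a number field $E$ are equivalent.
\begin{enumerate}
\item $E$ is totally imaginary.
\item There is a map of spectra $\Zeta_E\colon\tau_{\geq1}K(\Var_k)\to K(\Aut(E))$ with the following two properties. For every $\ell\neq p$ and $\lambda\mid\ell$, the map $\Zeta_E\otimes E_\lambda$ is homotopic to the restriction of $\Zeta_\ell\otimes E_\lambda$. For every embedding of $E$ in a finite extension $L$ of $\Q_q$, the maps $\Zeta_E\otimes L$ and $\Zeta_p\otimes L$ agree on $\pi_n$ for all $n\geq1$.
\item For some prime $\ell$ and some embedding $E\to\overline L_\ell$, the image of $K_5(\Var_k)$ in $K_5(\Aut(\overline L_\ell))$ is contained in the image of $K_5(\Aut(E))$.
\end{enumerate}
\end{theorem}

Thus the archimedean hypothesis in Theorem~\ref{thm:main} is necessary, and for $q=p$ that theorem covers every number field for which its conclusion is true. For $q\neq p$, Theorem~\ref{thm:fields} removes the hypothesis at $p$ in positive degrees. We do not know whether it can be removed on the whole spectrum; see Question~\ref{q:residue}.

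Over $\Q$ one can still ask about one degree at a time. Say that $y\in K_n(\Var_k)$ has \textsl{rational zeta value} if there is a class in $K_n(\Aut(\Q))$ whose image in $K_n(\Aut(L_\ell))$ is that of $\Zeta_\ell(y)$ for every prime $\ell$, including $p$.

\begin{theorem}\label{thm:degrees}
Let $k=\F_q$ and $n\geq0$. Every class in $K_n(\Var_k)$ has rational zeta value if and only if either $n\not\equiv5,6\pmod8$, or $n\equiv6\pmod 8$ and $q$ is a power of $4$.
\end{theorem}

For an arbitrary field $k$ and $g\in\Gal(k^s/k)$, \cite[Corollary 4.3]{CWZ} defines a derived $g$-zeta function by using $g$ in place of Frobenius. We denote it by $\Zeta_\ell$ too. Independence of $\ell$ extends to the following cases.

\begin{theorem}\label{thm:other}
Suppose that $k$ is any field of characteristic $p$ and $g=1$, or that $k$ is a local or global field and $g$ lies in the Weil group of a nonarchimedean place of residue characteristic $p$. For every totally imaginary number field $E$ there is a map of spectra $\Zeta_E\colon\tau_{\geq1}K(\Var_k)\to K(\Aut(E))$ such that $\Zeta_E\otimes E_\lambda$ is homotopic to the restriction of $\Zeta_\ell\otimes E_\lambda$ for all $\ell\neq p$ and all $\lambda\mid\ell$.
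\end{theorem}

The proofs begin by factoring all the maps $\Zeta_\ell\otimes L_\ell$ through a sum $\bigoplus_NK(D_N)$, where the $D_N$ are division algebras over number fields which do not depend on $\ell$. This step uses Bondarko's weight structure and adapts Jannsen's proof that numerical motives are semisimple \cite{Jan}; compare also Andr\'e and Kahn \cite{AK}. Theorem~\ref{thm:main} then follows from the Hasse principle for central simple algebras, Gabber's theorem on torsion, and a patching of lattices. Milne \cite{Mil2} studied tensor functors from motives over $\F_p$ to rational vector spaces, assuming the Tate conjecture. We need only additive functors, and these can be built unconditionally.

The other theorems depend on reduced norms $K_n(D)\to K_n(F)$ for a division algebra $D$ with center $F$. Such maps need not exist beyond $K_2$ \cite{Mer}. They have been studied by Kahn and Levine \cite{KL}, over local fields by Hesselholt, Larsen and Lindenstrauss \cite{HLL}, and over global and higher local fields by Matsukawa \cite{Mat}, who also uses descent in cohomological dimension two. We claim no novelty for reduced norms on individual $K$-groups. We need a map of spectra with prescribed localizations at almost all places, and we construct it in Proposition~\ref{prop:norm}. The negative results are higher versions of Serre's example. They come from automorphisms of supersingular abelian varieties, and they reflect the fact that $\pi_nKSp=\Z/2$ while $\pi_nKO=0$ for $n\equiv5,6\pmod 8$.

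Here is the plan. Section~\ref{sec:chow} factors the derived zeta functions through Chow motives, and Section~\ref{sec:ss} passes to a semisimple category. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:csa} treats the $K$-theory of central simple algebras. Section~\ref{sec:classes} constructs the classes with irrational zeta value and proves Theorems~\ref{thm:fields}--\ref{thm:other}. Section~\ref{sec:questions} lists what remains open.

\begin{notation}
Varieties are reduced, separated and of finite type, and closed subsets carry the reduced structure. Frobenius means geometric Frobenius. We write $\Oc_\lambda$ for the ring of integers of the completion $E_\lambda$, and $A\{2\}$ for the $2$-primary torsion of an abelian group $A$.

If $D$ is a central simple algebra of degree $d$ over a field $F$, the \textsl{reduced dimension} of a $D$-module $V$ is $\dim_F(V)/d$. It determines $V$ up to isomorphism, and the values it takes are the multiples of the index of $D$. We form $K(D)$ from right modules, and write $y\mapsto y\cdot V$ for the map on $K$-theory given by tensoring with a left module $V$.
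\end{notation}

\section{Derived Motivic Measures and Chow Motives}\label{sec:chow}

In this section $k$ is any field and $g\in\Gal(k^s/k)$. We first recast the method of compactifications from \cite{CWZ} in a form which is visibly natural in the cohomology theory. Other such formulations appear in \cite{BGN,Lie}.

\begin{definition}
A functor $h$ from proper $k$-varieties to a small stable $\infty$-category $\D$ is \textsl{excisive} if $h(\emptyset)=0$ and the following holds. Whenever $\varphi\colon P\to P'$ is an isomorphism over the complement of a closed subset $B'\subset P'$, the map of cofibers $h(P)/h(\varphi^{-1}B')\to h(P')/h(B')$ is an equivalence.
\end{definition}

\begin{lemma}\label{lem:measure}
An excisive functor $h$ induces a map of spectra $K(\Var_k)\to K(\D)$, compatibly with equivalences of functors and with exact functors out of $\D$. For $P$ proper, its restriction along $\Sigma^\infty_+B\!\Aut(P)\to K(\Var_k)$ is given by the action of the group $\Aut(P)$ on $h(P)$.
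\end{lemma}

\begin{proof}
Let $\mathcal P_n$ be the category of chains $P_0\subset\dots\subset P_n$ of closed embeddings of proper varieties. A morphism is a map $\varphi\colon P_n\to P_n'$ which satisfies $\varphi^{-1}P'_i=P_i$ and is an isomorphism over $P'_n-P'_0$. Deleting and repeating terms makes $\mathcal P_\bullet$ a simplicial category. There are simplicial functors
\[
w\widetilde S_\bullet\Var_k\longleftarrow\mathcal P_\bullet\longrightarrow(S_\bullet\D)^{\simeq},
\]
which send a chain to $(P_j-P_i)_{i\le j}$ and to $(h(P_j)/h(P_i))_{i\leq j}$. Here $\widetilde S_\bullet$ is the construction of \cite{Cam} which defines $K(\Var_k)$.

The groupoid $w\widetilde S_n\Var_k$ is equivalent to that of chains $X_1\subset\dots\subset X_n$ of closed embeddings. The homotopy fiber of the left functor over such a chain is the category of open embeddings of $X_n$ in proper varieties, whose morphisms are the maps under $X_n$ that pull $X_n$ back to $X_n$. Taking the closure of $X_n$ deforms this category onto that of dense compactifications. The latter is nonempty by Nagata's theorem, and is cofiltered. So the left functor is an equivalence on realizations.

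Both functors respect the sum operations, namely disjoint union and direct sum, which supply the deloopings. This gives the map of spectra and its naturality. The last assertion follows by considering the chain $\emptyset\subset P$.
\end{proof}

Since $K(\D^\op)\simeq K(\D)$, the lemma also applies to contravariant functors. For $R$ a field or $\Z_\ell$, let $\Perf(R)^{B\Z}$ be the $\infty$-category of perfect complexes with an automorphism. It has a bounded $t$-structure with heart $\Aut(R)$, so its $K$-theory is $K(\Aut(R))$ by \cite{Bar}. Take $h(P)=R\Gamma(P_{k^s};\Z_\ell)$ with the action of $g$. A chain is then sent to the complexes $R\Gamma_c(P_j-P_i)$, related by restriction to closed subvarieties and extension by zero from open ones. The resulting map is $\Zeta_\ell$, in the $\infty$-categorical form described in \cite[Remark 1.4]{CWZ}.

Let $\DM$ be the stable $\infty$-category of geometric motives over the perfect closure of $k$, with coefficients in $\Z[1/p]$ if $k$ has characteristic $p>0$ and in $\Z$ otherwise. We use the following facts.
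\begin{itemize}
\item[(M1)] The motive $M(P)$ of a proper variety lies in $\DM$, and $P\mapsto M(P)$ is excisive \cite{Voe,Kel}.
\item[(M2)] $\DM$ has a bounded weight structure. Its heart $\mathcal H$ consists of the summands of finite sums of objects $M(X)(j)[2j]$ with $X$ smooth and projective, and the homotopy category of $\mathcal H$ is that of Chow motives \cite{Bon1,Bon2}.
\item[(M3)] The direct sum $K$-theory of the heart of a bounded weight structure is the $K$-theory of the ambient category \cite{Fon,HS}. Thus $K^\oplus(\mathcal H)\simeq K(\DM)$.
\item[(M4)] For $\ell$ invertible in $k$ there is an exact symmetric monoidal realization $\DM^\op\to\Perf(\Z_\ell)^{B\Z}$, which sends $M(P)$ naturally to $R\Gamma(P_{k^s};\Z_\ell)$ with the action of $g$ \cite{CD2,CD3}. For $k=\F_q$, rigid cohomology with its $q$-power Frobenius gives such a realization in $\Perf(\Q_q)^{B\Z}$ \cite{CD1}.
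\end{itemize}
We define $\Zeta_p$ by applying the rigid realization to the map $K(\Var_k)\to K(\DM)$ given by (M1).

Let $\C$ be the homotopy category of $\mathcal H^\op$. The even and odd cohomology of the realizations are additive functors $H^+_\ell$ and $H^-_\ell$ from $\C$ to $\Aut(\Z_\ell)$, or to $\Aut(\Q_q)$ in the rigid case.

For a totally ordered set $I$ and an abelian category or stable $\infty$-category $\D$, let $\Fil_I\D$ be the category of $I$-filtered objects with finitely many jumps. This is the filtered colimit, over finite $J\subset I$, of the categories of $J$-filtered objects.

\begin{lemma}\label{lem:filtration}
If an additive functor $H$ with values in $\D$ lifts to $\Fil_I\D$, then $H$ and $\bigoplus_i\gr_iH$ induce homotopic maps from the direct sum $K$-theory of the source to $K(\D)$.
\end{lemma}

\begin{proof}
By additivity and compatibility with filtered colimits, $\gr\colon K(\Fil_I\D)\to\bigoplus_IK(\D)$ is an equivalence, with inverse given by split filtrations. The underlying object and the total graded object agree on split filtrations. Hence they induce homotopic maps $K(\Fil_I\D)\to K(\D)$.
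\end{proof}

\begin{proposition}\label{prop:chow}
There is a map $w\colon K(\Var_k)\to K^\oplus(\C)$, independent of $\ell$, such that
\[
\Zeta_\ell\simeq\bigl(K(H^+_\ell)-K(H^-_\ell)\bigr)\circ w.
\]
\end{proposition}

\begin{proof}
Let $w$ be the composite $K(\Var_k)\to K(\DM^\op)\simeq K^\oplus(\mathcal H^\op)\to K^\oplus(\C)$. By Lemma~\ref{lem:measure} and (M4), $\Zeta_\ell$ is the first map followed by realization. Restrict the realization to $\mathcal H^\op$ and filter it by truncations. Lemma~\ref{lem:filtration} replaces it by $\bigoplus_iH^i[-i]$, which factors through $\C$. Finally, a shift acts on $K$-theory by $-1$.
\end{proof}

\section{Semisimplification}\label{sec:ss}

From now on, either $k=\F_q$ and $g$ is Frobenius, or $(k,g)$ is as in Theorem~\ref{thm:other}. In the first case $\ell$ ranges over all primes, and in the second over the primes other than $p$.

Let $\C'$ have the same objects as $\C$, with the morphism groups tensored with $\Q[t^{\pm1}]$. The functors $H^\pm_\ell\otimes L_\ell$ extend to $\C'$, with $t$ acting as $g$.

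\begin{lemma}\label{lem:trace}
For $M\in\C'$ and $c\in\End_{\C'}(M)$, the number
\[
\tau(c)=\Tr(c\mid H^+_\ell(M)\otimes L_\ell)-\Tr(c\mid H^-_\ell(M)\otimes L_\ell)
\]
is rational and independent of $\ell$.
\end{lemma}

\begin{proof}
We may assume that $c=t^jc_0$ with $c_0\in\End_\C(M)$. A Tate twist multiplies $g$ by a rational number independent of $\ell$, so we may take $c_0$ to be a self-correspondence of a connected smooth projective variety. The traces form a linear recurrence sequence in $j\in\Z$, so it suffices to treat either all $j\geq0$ or all $j\le 0$.

If $g$ is trivial, or is the Frobenius of $\F_q$, then for $j\ge0$ the element $c$ acts through an endomorphism of $M$. In that case $\tau(c)$ is the categorical trace of this endomorphism, because the realizations are symmetric monoidal.

For a local field we use Saito's theorem \cite[Theorem 0.1]{Sai}: on a smooth proper variety, the alternating trace of a correspondence composed with a Weil group element of nonnegative degree lies in $\Z[1/p]$ and is independent of $\ell\neq p$. Our data descend from the perfect closure to a finite purely inseparable extension of $k$, to which this theorem applies. For a global field, pass to the completion.
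\end{proof}

\begin{proposition}\label{prop:ss}
There are a semisimple $\Q$-linear abelian category $\N$ with finite-dimensional morphism spaces, a functor $\C'\to\N$, and for each $\ell$ a pair of additive functors $G^\pm_\ell\colon\N\to\Aut(L_\ell)$ on which $t$ acts as the given automorphism, with the following properties.
\begin{enumerate}
\item On $K^\oplus(\C)$ we have $K(H_\ell^+\otimes L_\ell)-K(H_\ell^-\otimes L_\ell)\simeq K(G_\ell^+)-K(G_\ell^-)$.
\item Let $N\in\N$ be simple, let $D_N=\End(N)$, and let $F_N$ be the center of $D_N$. There are a sign $\epsilon_N$ and an integer $m_N\geq1$, both independent of $\ell$, such that $G^{-\epsilon_N}_\ell(N)=0$ and
\[
V_{N,\ell}:=G^{\epsilon_N}_\ell(N)
\]
has reduced dimension $m_N$ over every simple factor of $D_N\otimes L_\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\ell$ and write $L=L_\ell$. Let $H$ be one of the functors $H^\pm_\ell\otimes L$, regarded as a functor from $\C'$ to $L$-vector spaces.

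\textsl{Step 1: a composition series.} Choose a maximal chain of subfunctors of $H$. It is closed under unions and intersections. For $0\neq x\in H(M)$, let $H_x$ be the smallest member containing $x$, and let $H_{<x}$ be the union of the members not containing $x$. By maximality, $H_x/H_{<x}$ is a simple functor. Let $I$ be the totally ordered set of all the $H_x$. As $H(M)$ is finite-dimensional, the induced $I$-filtration of $H(M)$ has finitely many jumps. By Lemma~\ref{lem:filtration} we may replace $H$ by the associated graded functor $H^{\mathrm{ss}}$. This is a direct sum of simple functors, only finitely many of which are nonzero on a given object.

Cancel the common summands of $(H^+_\ell\otimes L)^{\mathrm{ss}}$ and $(H^-_\ell\otimes L)^{\mathrm{ss}}$, and call what remains $G^+_\ell$ and $G^-_\ell$. Then (1) holds.

\textsl{Step 2: the category $\N$.} Let $J(M,M')$ consist of the morphisms $c\colon M\to M'$ of $\C'$ with $\tau(c'c)=0$ for all $c'\colon M'\to M$. This is an ideal, independent of $\ell$ by Lemma~\ref{lem:trace}. Let $\N$ be the idempotent completion of $\C'/J$.

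Put $A=\End_{\C'}(M)$. If $S$ is a simple functor with $S(M)\neq0$, then $S(M)$ is a simple $A\otimes L$-module. It determines $S$, which is the unique simple quotient of $\Hom(M,-)\otimes_AS(M)$. Hence $G^+_\ell(M)$ and $G^-_\ell(M)$ have no common simple summand, and
\[
\tau\otimes L=\sum_jn_j\Tr(-\mid S_j),\qquad n_j\in\Z\setminus\{0\},
\]
where the $S_j$ are the distinct simple summands of $G^+_\ell(M)\oplus G^-_\ell(M)$. By the density theorem, the image of $A\otimes L$ in $\prod_j\End_L(S_j)$ is a product of simple algebras, one for each $j$. In characteristic zero the form $\tau(c'c)$ is nondegenerate on this product. So its radical on $A\otimes L$ is the common annihilator of the $S_j$.

On the other hand, this radical is $J(M,M)\otimes L$, because $\tau$ is rational on $A$. Therefore $A/J(M,M)$ is finite-dimensional and semisimple. Applying the same argument to $M\oplus M'$ shows that $G^\pm_\ell$ kill $J$, so they factor through $\N$. The category $\N$ is semisimple abelian by \cite[Lemma 2]{Jan}.

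\textsl{Step 3: multiplicities.} The restriction of $\tau$ to $D_N$ is a nonzero $\Q$-linear trace. It therefore equals $\Tr_{F_N/\Q}(\mu\cdot\mathrm{Trd}(-))$ for some $\mu\in F_N^\times$, which does not depend on $\ell$. For $\sigma\colon F_N\to\overline L$, let $m^\pm_\sigma$ be the multiplicity of the simple $D_N\otimes_\sigma\overline L$-module in $G^\pm_\ell(N)\otimes\overline L$. Comparing traces gives $\sigma(\mu)=m^+_\sigma-m^-_\sigma$, so $\mu$ is an integer. One of $m^+_\sigma$ and $m^-_\sigma$ vanishes, since $G^+_\ell$ and $G^-_\ell$ have no common summand. Take $\epsilon_N$ to be the sign of $\mu$ and $m_N=|\mu|$.
\end{proof}

Let $t_N\in F_N^\times$ be the image of $t$. By Propositions~\ref{prop:chow} and~\ref{prop:ss}, there is one map
\begin{equation}\label{eq:factor}
K(\Var_k)\to K(\N)\simeq\bigoplus_NK(D_N)
\end{equation}
through which every $\Zeta_\ell\otimes L_\ell$ factors. On the summand indexed by $N$, the factorization is $\epsilon_N$ times
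\begin{equation}\label{eq:summand}
K(D_N)\xrightarrow{\ \cdot V_{N,\ell}\ }K(F_N\otimes L_\ell)\to K(\Aut(L_\ell)),
\end{equation}
where the last map equips a module with the automorphism $t_N$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $k=\F_q$, let $E$ be as in the theorem, and put $R=\Oc_E[1/p]$. For every finite place $\lambda\mid\ell$ of $E$, the field $L_\ell$ embeds in $E_\lambda$. For $\ell=p$ this is the hypothesis on residue fields.

\begin{lemma}\label{lem:omega}
There are additive functors $\omega^\pm\colon\N\to\Aut(E)$ with $\omega^\pm\otimes E_\lambda\cong G^\pm_\ell\otimes E_\lambda$ for every finite place $\lambda\mid\ell$ and every embedding $L_\ell\to E_\lambda$ over $\Q_\ell$.
\end{lemma}

\begin{proof}
Let $N$ be simple, and let $D'$ be a simple factor of $D_N\otimes E$, with center $F'$. The modules $V_{N,\ell}\otimes E_\lambda$ show that the index of $D'$ at every finite place of $F'$ divides $m_N$. The infinite places of $F'$ are complex. By the Albert--Brauer--Hasse--Noether theorem, the index of $D'$ is the least common multiple of its local indices, so it divides $m_N$.

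Hence there is a $D_N\otimes E$-module $W_N$ of reduced dimension $m_N$ over each simple factor. Comparing reduced dimensions gives $W_N\otimes_EE_\lambda\cong V_{N,\ell}\otimes E_\lambda$. Set $\omega^{\epsilon_N}(N)=(W_N,t_N)$ and $\omega^{-\epsilon_N}(N)=0$. Since $\N$ is semisimple, this defines the functors.
\end{proof}

It remains to find compatible lattices. Fix a sign and drop it from the notation. By Deligne \cite{Del}, the Frobenius eigenvalues on the $i$th cohomology of an object of $\C$ have absolute value $q^{i/2}$. So nothing was cancelled in Step 1 above, and $G_\ell=(H_\ell\otimes\Q_\ell)^{\mathrm{ss}}$ for $\ell\neq p$.

Filter the integral functor $H_\ell$ by its torsion subfunctor $H_{\ell,\mathrm{tors}}$, followed by the preimages of the $H_x$. For $\lambda\mid \ell$, Lemma~\ref{lem:filtration} gives
\begin{equation}\label{eq:integral}
K(H_\ell\otimes\Oc_\lambda)\simeq K\bigl((H_{\ell,\mathrm{tors}}\otimes\Oc_\lambda)\oplus T_\lambda\bigr),
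\end{equation}
where $T_\lambda\colon\C\to\Aut(\Oc_\lambda)$ is a functorial lattice in $G_\ell\otimes E_\lambda$.

\begin{lemma}\label{lem:lattice}
There is a functorial lattice $T\colon\C\to\Aut(R)$ in $\omega$ with $T\otimes\Oc_\lambda\cong T_\lambda$ for all $\lambda\nmid p$.
\end{lemma}

\begin{proof}
The category $\C$ has countably many isomorphism classes. Choose split inclusions $0=M_0\to M_1\to M_2\to\cdots$ such that every object is a summand of some $M_n$. Let $\Lambda_n$ be the image of $\End_\C(M_n)[t^{\pm1}]$ in $\End_\N(M_n)$. On $\Lambda_n$ the trace $\tau$ is rational and is integral at every $\ell\neq p$, so it takes values in $\Z[1/p]$. Since $\Lambda_n$ spans $\End_\N(M_n)$ and the trace form is nondegenerate, $\Lambda_n$ is a $\Z[1/p]$-order. Choose a $\Lambda_n$-stable $R$-lattice $U_n\subset\omega(M_n)$.

Next choose finite sets $\emptyset=\Sigma_0\subset\Sigma_1\subset\cdots$ which exhaust the nonzero primes of $R$, such that for $\lambda\notin\Sigma_n$:
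\begin{itemize}
\item[(i)] $\Lambda_n\otimes\Oc_\lambda$ is a maximal order;
\item[(ii)] $(U_n\cap\omega(M_j))\otimes\Oc_\lambda=U_j\otimes\Oc_\lambda$ for all $j\leq n$.
\end{itemize}
This is possible because, for fixed $n$, each condition fails at only finitely many primes.

Given $\lambda$, let $n$ be the largest index with $\lambda\notin\Sigma_n$. Two lattices over a maximal order over a complete discrete valuation ring are isomorphic if they span isomorphic modules \cite[Theorem 18.10]{Rei}. So $T_\lambda(M_n)\cong U_n\otimes\Oc_\lambda$ as $\Lambda_n\otimes\Oc_\lambda$-modules. This isomorphism identifies $G_\ell\otimes E_\lambda$ with $\omega\otimes E_\lambda$ on the simple summands of $M_n$ in $\N$. Using Lemma~\ref{lem:omega} on the other simple objects, we extend it to an isomorphism of functors
\[
\theta_\lambda\colon G_\ell\otimes E_\lambda\to\omega\otimes E_\lambda.
\]

By (ii), $\theta_\lambda T_\lambda(M_j)=U_j\otimes\Oc_\lambda$ for every $j$ and every $\lambda\notin\Sigma_j$. Thus for each $M\in\C$, the local lattices $\theta_\lambda T_\lambda(M)$ agree with the completions of one $R$-lattice for almost all $\lambda$. It follows that
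\[
T(M)=\{x\in\omega(M): x\in\theta_\lambda T_\lambda(M)\text{ for all }\lambda\nmid p\}
\]
is an $R$-lattice with completions $\theta_\lambda T_\lambda(M)$. It is functorial in $M$ and stable under $t^{\pm1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Gabber \cite{Gab} proved that the $\Z_\ell$-cohomology of a smooth projective variety over a separably closed field is torsion-free for almost all $\ell$. Therefore
\[
\Theta^\pm(M)=\Bigl(\bigoplus_{\ell\neq p}H^\pm_{\ell,\mathrm{tors}}(M)\Bigr)\otimes_{\Z[1/p]}R
\]
defines functors $\C\to\Aut(R)$, and $\Theta^\pm\otimes_R\Oc_\lambda\cong H^\pm_{\ell,\mathrm{tors}}\otimes_{\Z_\ell}\Oc_\lambda$. Define
\[
\Zeta=\bigl(K(\Theta^+\oplus T^+)-K(\Theta^-\oplus T^-)\bigr)\circ w.
\]
For $\lambda\nmid p$ the square commutes by Lemma~\ref{lem:lattice}, \eqref{eq:integral} and Proposition~\ref{prop:chow}. For $\lambda\mid p$ we have $(\Theta^\pm\oplus T^\pm)\otimes E_\lambda\cong G^\pm_p\otimes E_\lambda$, and we conclude by Propositions~\ref{prop:chow} and~\ref{prop:ss}.
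\end{proof}

\section{$K$-Theory of Central Simple Algebras}\label{sec:csa}

\subsection{Descent}

In this section and the next, a \textsl{local field} is a finite extension of some $\Q_\ell$. Let $F$ be a number field, a local field or $\Rb$, and let $D$ be a central simple $F$-algebra. For a prime $r$, write $\Kh(D)$ for the $K(1)$-localization of $K(D)$ at $r$. The \textsl{rank} of a class in $\pi_0\Kh(D)$ is its image in $\pi_0\Kh(\overline F)=\Z_r$ under Morita equivalence. The rank of a module is its reduced dimension. We use three standard facts.

\begin{itemize}
\item[(K1)] (Descent \cite{Tho}, \cite[Theorem 1.3]{CM}.) There is a conditionally convergent spectral sequence
\[
E_2^{s,2i}=H^s(F;\Z/r^a(i))\Longrightarrow\pi_{2i-s}(\Kh(D)/r^a),
\]
which vanishes in odd second degree. It is the descent spectral sequence of the \'etale sheaf $\Kh(D\otimes_F-)/r^a$, whose homotopy sheaves are identified by Morita equivalence. It is compatible with field extensions, with transfers and with change of $a$. A class $u\in\pi_0\Kh(D^\op)$ defines a map $\Kh(D)\to\Kh(F)$ through the pairing $\otimes_D$. This extends to a map of sheaves, so it acts on $E_2$ as multiplication by the rank of $u$.

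\item[(K2)] (Quillen--Lichtenbaum \cite[Theorems 1.1 and 1.2]{CM}.) The map $K_n(F;\Z/r^a)\to\pi_n(\Kh(F)/r^a)$ is bijective for $n\geq1$. For $n\geq2$ the same holds for a conic over $F$. It therefore holds for a quaternion algebra, whose $K$-theory is a summand of that of its conic.
\end{itemize}

The spectral sequence has edge maps
\[
e\colon K_{2i}(D;\Z/r^a)\to H^0(F;\Z/r^a(i)),\qquad e\colon K_{2i-1}(D;\Z/r^a)\to H^1(F;\Z/r^a(i)).
\]

\begin{itemize}
\item[(K3)] (Real places \cite{Sus}, \cite[VI.3]{Wei}.) For $r=2$, Suslin's theorem identifies $\Kh(\Rb)$ and $\Kh(\Hb)$ with the completions of $KO$ and $KSp=\Sigma^4KO$. The sequence (K1) becomes the homotopy fixed point spectral sequence for conjugation on $KU/2^a$, or its fourfold suspension. In particular $E_4^{s,*}=0$ for $s\geq3$. For $n>0$, the edge map on $K_n(\Rb;\Z/2^a)$ is onto if $n\equiv1,3\pmod 8$, and also if $n\equiv2\pmod 8$ and $a=1$. The group $K_n(\Rb;\Z/2^a)$ vanishes if $n\equiv5,6,7\pmod 8$. For $\Hb$, add $4$ to these residues.
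\end{itemize}

If $F$ is local or totally imaginary, it has cohomological dimension two, and (K1) reduces to
\begin{gather}
\pi_{2i-1}(\Kh(D)/r^a)\cong H^1(F;\Z/r^a(i)),\label{eq:odd}\\
0\to H^2(F;\Z/r^a(i+1))\to\pi_{2i}(\Kh(D)/r^a)\to H^0(F;\Z/r^a(i))\to0.\label{eq:even}
\end{gather}

\begin{lemma}\label{lem:local}
Let $L$ be a local field and $i\geq1$.
\begin{enumerate}
\item The map $K_{2i-1}(L)\to K_{2i-1}(\overline L)$ is injective.
\item Suppose that $L$ has odd residue characteristic, that $i\geq2$, and that $D$ is $L$ or a quaternion algebra over $L$. If $\tilde y\in K_{2i-1}(D;\Z/2^a)$ and $e(\tilde y)$ is unramified, then the Bockstein of $\tilde y$ in $K_{2i-2}(D)$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An element of the kernel is torsion, so it lifts to $K_{2i}(L;\Q/\Z)$. The lift dies over $\overline L$, since $K_{2i}(\overline L)$ is divisible. But $H^2(L;\Q/\Z(i+1))=0$ by local duality, so the lift is zero by \eqref{eq:even} and (K2).

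(2) The residue field $\kappa$ has $H^1(\kappa;\Q_2/\Z_2(i))=0$. So $e(\tilde y)$ becomes zero when $a$ is increased, and by \eqref{eq:odd} and (K2) so does $\tilde y$. Increasing $a$ does not change the Bockstein.
\end{proof}

\begin{lemma}\label{lem:hasse}
Let $F$ be a number field, let $D$ be $F$ or a quaternion algebra over $F$, and let $n\geq2$. A class in the target of the edge map on $K_n(D;\Z/r^a)$ lies in its image, provided that this holds at every real place of $F$. For $r$ odd there is no condition. For $n$ odd the edge map has finite kernel.
\end{lemma}

\begin{proof}
For $r$ odd, $F$ has $r$-cohomological dimension two and there is nothing to prove. Let $r=2$. For a finite module $M$, the map $H^s(F;M)\to\bigoplus_{v\text{ real}}H^s(F_v;M)$ is bijective for $s\geq3$ and onto for $s=2$ \cite[I.4.10 and I.4.16]{Mil1}. The first possible differential in (K1) is $d_3$. Hence $E_4^{s,*}$ maps isomorphically to the sum of the real terms for $s\geq5$, and these vanish by (K3). Thus $E_4=E_\infty$, and the spectral sequence converges with a finite filtration.

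The differential $d_3$ on $H^0$ or $H^1$ lands in $H^3$ or $H^4$, where it is detected at the real places. With (K2), this proves the first claim. For $n$ odd the kernel of the edge map is $E_\infty^{3,n+3}$, which is finite.
\end{proof}

\subsection{Reduced Norms}

A division algebra $D$ need not have a module of reduced dimension $m$. Over a totally imaginary field, however, $\pi_0\Kh(D^\op)$ has classes of every rank, and we can tensor with one of those.

\begin{proposition}\label{prop:norm}
Let $F$ be a totally imaginary number field, $D$ a central simple $F$-algebra, $m\geq1$, and $S$ a nonempty finite set of finite places. Suppose that for each finite $v\notin S$ there is a left $D_v$-module $V_v$ of reduced dimension $m$. Then there is a map of spectra $\nu\colon\tau_{\geq1}K(D)\to\tau_{\geq1}K(F)$ with the following properties.
\begin{enumerate}
\item For each finite $v\notin S$, the composite of $\nu$ with the map to $K(F_v)$ is homotopic to $-\cdot V_v$.
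\item For every local field $L\supset F$ and every left $D\otimes_FL$-module $V$ of reduced dimension $m$, we have $\nu(y)_L=y\cdot V$ for all $y\in K_n(D)$, $n\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textsl{Step 1: for each prime $r$ there is $u_r\in\pi_0\Kh(D^\op)$ which restricts to $[V_v]$ for all finite $v\notin S$.}

The groups $\pi_1(\Kh(D^\op)/r^a)=F^\times/(F^\times)^{r^a}$ form a surjective system. So do the groups $H^2(F;\Z/r^a(1))=\Br(F)[r^a]$. Hence \eqref{eq:even} gives an exact sequence
\[
0\to\varprojlim_a\Br(F)[r^a]\to\pi_0\Kh(D^\op)\xrightarrow{\ \mathrm{rank}\ }\Z_r\to0,
\]
and likewise over each $F_v$. Choose $u$ of rank $m$. For $v\notin S$, write $u|_{F_v}-[V_v]=(\delta_{v,a})_a$ with $\delta_{v,a}\in\Br(F_v)[r^a]$.

For fixed $a$, almost all $\delta_{v,a}$ vanish. Indeed, $\Kh(-)/r^a$ commutes with filtered colimits of rings, so $u$ modulo $r^a$ comes from an Azumaya algebra over $\Oc_F[1/b]$ for some multiple $b$ of $r$. For $v\nmid b$ this algebra splits over $\Oc_v$, and $V_v$ extends over $\Oc_v$ too. By rigidity, $\pi_0(\Kh(\Oc_v)/r^a)$ agrees with the corresponding group for the finite residue field. That group is $\Z/r^a$, detected by the rank. So $\delta_{v,a}=0$.

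Fix $v_0\in S$. By the exact sequence $0\to\Br(F)\to\bigoplus_v\Br(F_v)\to\Q/\Z\to0$, there is a unique $\delta_a\in\Br(F)[r^a]$ with components $\delta_{v,a}$ outside $S$ and zero on $S-\{v_0\}$. By uniqueness the $\delta_a$ are compatible. Take $u_r=u-(\delta_a)_a$.

\textsl{Step 2: construction of $\nu$.} Put $X=\tau_{\geq1}K(D)$ and $Y=\tau_{\geq1}K(F)$. By (K2), the $r$-completion $Y^\wedge_r$ is $\tau_{\geq1}\Kh(F)$. So multiplication by $u_r$ defines a map $\nu_r\colon X\to Y^\wedge_r$. Let $d$ be the degree of $D$, and let $\rho\colon X\to Y$ be restriction of scalars. It is multiplication by the class $[D]$, which has rank $d$. Put $\nu_0=(m/d)\rho\colon X\to Y_\Q$.

We glue these maps using the cartesian square
\[
\xymatrix{Y\ar[r]\ar[d]&\prod_rY^\wedge_r\ar[d]\\ Y_\Q\ar[r]&(\prod_rY_r^\wedge)_\Q.}
\]
A map to a rational spectrum is determined by its effect on rational homotopy groups. By Borel's theorem, $\pi_nX\otimes\Q\cong K_n(F)\otimes\Q$ vanishes for even $n>0$. In odd degrees,
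\[
\pi_{2i-1}Y^\wedge_r=\varprojlim_aH^1(F;\Z/r^a(i)).
\]
There is no $\varprojlim^1$ term here, because in \eqref{eq:even} the groups $H^0$ are finite and the groups $H^2$ form a surjective system. The classes $du_r$ and $m[D]$ have the same rank. So by (K1), $d\nu_r$ and $m\rho$ agree in odd degrees. The two maps from $X$ to the lower right corner are therefore homotopic, and we obtain $\nu$.

\textsl{Step 3: local behavior.} Let $L\supset F$ be a local field and put $Y_L=\tau_{\geq1}K(L)$. For $i\geq1$ we have $\pi_{2i}\prod_r(Y_L)^\wedge_r=\prod_rH^2(L;\Z_r(i+1))$. This is dual to $H^0(L;\Q/\Z(-i))$, so it is finite. Consequently, if $X'$ has rational homotopy only in odd degrees, then
\[
\Bigl[\Sigma X',\bigl(\textstyle\prod_r(Y_L)^\wedge_r\bigr)_\Q\Bigr]=0.
\]
By the cartesian square for $Y_L$, a map $X'\to Y_L$ is then determined by its composites to $(Y_L)_\Q$ and to the $(Y_L)^\wedge_r$.

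Let $V$ be as in (2). Since $V^{\oplus d}\cong(D\otimes_FL)^{\oplus m}$, the maps $\nu$ and $-\cdot V$ agree in $(Y_L)_\Q$. For $L=F_v$ and $V=V_v$ they agree in every completion, by Step 1. Taking $X'=X$ proves (1).

For (2) with $n$ odd, take $X'=S^n$. The two classes agree in every completion by \eqref{eq:odd}, because $u_r$ and $[V]$ have the same rank. For $n$ even, we may assume that $y$ is killed by a prime power $r^a$. Then $y$ is the Bockstein of a class in $K_{n+1}(D;\Z/r^a)$. The two images of this class in $K_{n+1}(L;\Z/r^a)$ agree by \eqref{eq:odd} and (K2), and hence so do their Bocksteins.
\end{proof}

When $F$ has real places we work with one class at a time.

\begin{proposition}\label{prop:element}
Let $F$ be any number field, $D$ a central simple $F$-algebra, $n\geq1$ and $y\in K_n(D)$. Suppose that $n\not\equiv5,6\pmod8$. Then there is $x\in K_n(F)$ such that
\[
y\cdot V=m\,x_L
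\]
for every local field $L\supset F$, every $m$, and every left $D\otimes_FL$-module $V$ of reduced dimension $m$. For $n\equiv6\pmod8$ the same holds if $y$ has odd order or $F$ is totally imaginary.
\end{proposition}

\begin{proof}
Suppose first that $n=2i-2$ is even. We may assume that $y$ is the Bockstein of some $\tilde y\in K_{n+1}(D;\Z/r^a)$. We claim that, after increasing $a$, there is $\tilde x\in K_{n+1}(F;\Z/r^a)$ with $e(\tilde x)=e(\tilde y)$. By Lemma~\ref{lem:hasse}, it suffices to check this for $r=2$ at real places. If $n\equiv0,2\pmod 8$, the real edge map is onto by (K3). If $n\equiv4\pmod 8$, then $i$ is odd, and $H^1(\Rb;\Z/2^a(i))\to H^1(\Rb;\Z/2^{a+1}(i))$ is zero. In the cases allowed for $n\equiv6\pmod 8$ there is no condition. Now $\tilde y\cdot V=m\tilde x_L$ by \eqref{eq:odd} and (K2). Let $x$ be the Bockstein of $\tilde x$.

Next let $n=2i-1$ be odd. Choose a totally imaginary number field $F'\supset F$ which splits $D$, and let $y'\in K_n(F')$ be the image of $y$ under Morita equivalence. By Lemma~\ref{lem:local}(1), it suffices to find $x\in K_n(F)$ with image $y'$. For $n=1$ take the reduced norm.

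For $n\geq3$, the groups $K_n(F)$ and $K_n(F')$ are finitely generated. So it suffices to find $x$ after tensoring with $\Z_r$, for each $r$. Let $e_a\in H^1(F;\Z/r^a(i))$ be the edge class of $y$ modulo $r^a$. For $r=2$, the class $e_a$ satisfies the real conditions of Lemma~\ref{lem:hasse} for the algebra $F$. If $n\equiv1,3\pmod 8$ this follows from (K3). If $n\equiv7\pmod 8$, then $i$ is even and $H^1(\Rb;\Z/2^{a+1}(i))\to H^1(\Rb;\Z/2^a(i))$ is zero, so $e_a$ vanishes at the real places.

The preimages of the $e_a$ in $K_n(F;\Z/r^a)$ thus form an inverse system of nonempty finite sets. Its limit contains an element $\hat x$ of
\[
\varprojlim_aK_n(F;\Z/r^a)=K_n(F)\otimes\Z_r.
\]
For this equality, note that $K_{n-1}(F)$ has zero Tate module, since it maps with finite kernel to a direct sum of finite groups. By \eqref{eq:odd} and (K2) for $F'$, the image of $\hat x$ in $K_n(F')\otimes\Z_r$ is $y'$.
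\end{proof}

\section{Rational and Irrational Classes in the Higher $K$-Theory of Varieties}\label{sec:classes}

\subsection{Totally Imaginary Coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:other} and of $(1)\Rightarrow(2)$ in Theorem~\ref{thm:fields}]
Let $N\in\N$ be simple. For each field factor $F'$ of $F_N\otimes E$, apply Proposition~\ref{prop:norm} to $D_N\otimes_{F_N}F'$, with $m=m_N$ and with $S$ the set of places above $p$. The required local modules are the factors of the $V_{N,\ell}\otimes E_\lambda$. We obtain a map
\[
\tau_{\geq1}K(D_N)\to\tau_{\geq1}K(D_N\otimes E)\xrightarrow{\ \nu\ }K(F_N\otimes E)\to K(\Aut(E)),
\]
where the last arrow uses the automorphism $t_N$. For $\lambda\nmid p$, its extension to $E_\lambda$ is homotopic to that of \eqref{eq:summand}, by Proposition~\ref{prop:norm}(1). In the setting of Theorem~\ref{thm:fields}, Proposition~\ref{prop:norm}(2) gives the comparison at $p$. Sum these maps with the signs $\epsilon_N$, and compose with \eqref{eq:factor}.
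\end{proof}

\subsection{Supersingular Abelian Varieties}

For the rest of the section, $k=\F_q$. Put $F=\Q(\sqrt q)$. By Honda--Tate theory \cite{Tat}, there is a simple abelian variety $A$ over $k$ with Frobenius $\sqrt q$. It has dimension $[F:\Q]$, and $D=\End(A)^\op\otimes\Q$ is a quaternion algebra over $F$ which is nonsplit at every real place. After an isogeny we may assume that $\Oc=\End(A)^\op$ is a maximal order \cite[Theorem 3.13]{Wat}. For each $\ell$, including $p$, the first cohomology $V_\ell$ of $A$ with coefficients in $L_\ell$ is a left $D\otimes L_\ell$-module of reduced dimension one over each simple factor.

Let $L$ be a field of characteristic zero. To an object of $\Aut(L)$ attach its primary component for the minimal polynomial of $\sqrt q$ over $\Q$, and let $\sqrt q$ act on it through the semisimple part of the automorphism. This exact functor induces a map
\[
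\mathrm{pr}\colon K(\Aut(L))\to K(F\otimes L),
\]
which is compatible with extensions of $L$.

\begin{lemma}\label{lem:lift}
Let $n\geq1$, and let $z\in K_n(D)$ come from $K_n(\Oc)$. There is $y\in K_n(\Var_k)$ with $\mathrm{pr}\,\Zeta_\ell(y)=z\cdot V_\ell$ in $K_n(F\otimes L_\ell)$ for every $\ell$.
\end{lemma}

\begin{proof}
Automorphisms of $A^j$ give a map $\Sigma^\infty_+BGL_j(\Oc)\to K(\Var_k)$. The eigenvalues $\pm\sqrt q$ occur only on $H^1(A^j)=\Oc^j\otimes_\Oc V_\ell$. By Lemma~\ref{lem:measure}, the composite of this map with $\mathrm{pr}\,\Zeta_\ell$ is therefore the negative of
\[
\Sigma^\infty_+BGL_j(\Oc)\to K(\Oc)\xrightarrow{\ \cdot V_\ell\ }K(F\otimes L_\ell).
\]
The map $\pi^s_nBGL(\Oc)=\pi_n^sBGL(\Oc)^+\to K_n(\Oc)$ is split surjective, because $BGL(\Oc)^+$ is an infinite loop space. So every class in $K_n(\Oc)$ comes from $\pi_n\Sigma^\infty_+BGL_j(\Oc)$ for some $j$. Let $y$ be the image in $K_n(\Var_k)$ of such a preimage of $-z$.
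\end{proof}

By localization and d\'evissage, a class in $K_n(D)$ comes from $K_n(\Oc)$ if and only if its residues vanish. The residue at a finite place $v$ of $F$ factors through $K_n(D_v)$, and takes values in $K_{n-1}$ of a finite field with the same characteristic as the residue field of $v$. In particular, for odd $n\geq3$ every class comes from $K_n(\Oc)$.

\begin{proposition}\label{prop:five}
Let $n\equiv5\pmod8$. There is $y\in K_n(\Var_k)$ with the following property. For every $\ell$, every number field $E$ with a real place, and every embedding $E\to\overline L_\ell$, the image of $y$ in $K_n(\Aut(\overline L_\ell))$ does not come from $K_n(\Aut(E))$.
\end{proposition}

\begin{proof}
At each real place $D$ becomes $\Hb$, and $n+1\equiv2+4\pmod 8$. By (K3) and Lemma~\ref{lem:hasse}, there is $\tilde z\in K_{n+1}(D;\Z/2)$ with nonzero image in $K_{n+1}(\overline F;\Z/2)$. Let $z\in K_n(D)$ be its Bockstein. As $K_{n+1}(\overline F)$ is divisible, the image $\bar z$ of $z$ in $K_n(\overline F)$ has order two. It stays nonzero in $K_n(\overline L_\ell)$, since $K$-theory is injective along extensions of algebraically closed fields. Let $y$ be given by Lemma~\ref{lem:lift}.

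Suppose that the image of $y$ came from $K_n(\Aut(E))$. Applying $\mathrm{pr}$, we find that $\bar z\in K_n(\overline L_\ell)$ is the image of some $x\in K_n(E')$, where $E'=E(\sqrt q)\subset\overline L_\ell$. The map on $K$-groups induced by a field extension has torsion kernel, so $x$ is torsion. We may replace $x$ by its $2$-primary part.

The field $E'$ embeds in $\Rb$. The group $K_n(\Rb)$ has no $2$-torsion, because $K_{n+1}(\Rb;\Z/2)=0$. So $x$ dies in $K_n(\Rb)$, hence in $K_n(\Cb)$, and hence in $K_n(\overline{E'})$. This contradicts $\bar z\neq0$.
\end{proof}

This proves $(3)\Rightarrow(1)$ in Theorem~\ref{thm:fields}. Since $(2)\Rightarrow(3)$ is immediate, the proof of that theorem is complete.

In degrees congruent to $6$, the obstruction is a reciprocity law which involves all the primes together.

\begin{proposition}\label{prop:six}
If $n\equiv6\pmod8$ and $q$ is not a power of $4$, then some class in $K_n(\Var_k)$ does not have rational zeta value.
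\end{proposition}

\begin{proof}
Write $n=2i-2$, so that $i$ is even. Let $\beta\colon H^1(-;\Q_2/\Z_2(i))\to H^2(-;\Z/2)$ be the connecting map for multiplication by $2$. For a central simple algebra $B$ over a number field, local field or real field $F'$, define
\[
b\colon K_n(B)\{2\}\to\Br(F')[2],\qquad b(z)=\beta e(\tilde z),
\]
where $\tilde z\in K_{n+1}(B;\Q_2/\Z_2)$ has Bockstein $z$. Two choices of $\tilde z$ differ by an element of a divisible group, so $b$ is well defined. It is compatible with field extensions and with multiplication by a module of reduced dimension one. By (K3), it vanishes for $B=\Rb$.

Choose $\alpha\in H^2(\Oc_F[1/2];\Z/2)$ whose Brauer class is nonzero at exactly one real place and one dyadic place. For even $i\geq2$ we have $H^2(\Oc_F[1/2];\Q_2/\Z_2(i))=0$, because $H^2(\Oc_F[1/2];\Z_2(i))$ is finite and $H^3$ is computed at the real places; see \cite{RW}. Hence $\alpha=\beta(c)$ for some $c$ in $H^1(\Oc_F[1/2];\Q_2/\Z_2(i))$. Since $n+1\equiv3+4\pmod 8$, (K3) and Lemma~\ref{lem:hasse} show that $c$ is an edge class for $D$. We obtain $z\in K_n(D)\{2\}$ with $b(z)=\alpha$.

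By Lemma~\ref{lem:local}(2), $z$ vanishes in $K_n(D_v)$ at each place $v$ of odd residue characteristic. At dyadic places the residue takes values in a group of odd order. Hence $z$ comes from $K_n(\Oc)$, and Lemma~\ref{lem:lift} gives a class $y\in K_n(\Var_k)$.

Suppose that $y$ has rational zeta value. Applying $\mathrm{pr}$ and taking the $2$-primary part, we find $x\in K_n(F)\{2\}$ with image $z\cdot V_\ell$ in $K_n(F\otimes L_\ell)$ for all $\ell$. Then $b(x)_v=\alpha_v$ at every finite place $v\nmid p$. We claim that the same holds for $v\mid p$. Let $L$ be a compositum of $F_v$ and $\Q_q$.

If $p=2$, then $f$ is odd, so $\Br(F_v)[2]\to\Br(L)[2]$ is injective and the claim follows. If $p$ is odd, then $z$ vanishes at $v$, so $x_L=0$. By rigidity, the residue map is injective on $K_n(F_v)\{2\}$. Moreover $L/F_v$ is unramified, and $K$-theory is injective along extensions of finite fields. So $x$ vanishes in $K_n(F_v)$, and $b(x)_v=0=\alpha_v$.

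Finally, $b(x)$ vanishes at the real places. It is thus a Brauer class of $F$ which is nonzero at exactly one place. This is impossible.
\end{proof}

\subsection{Rational Coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
Propositions~\ref{prop:five} and~\ref{prop:six} give the negative cases. For the positive cases, by \eqref{eq:factor} it suffices to treat a class $y\in K_n(D_N)$. We must find a class in $K_n(\Aut(\Q))$ which induces the image of $y$ under \eqref{eq:summand} for every $\ell$.

For $n=0$ and $y=[D_N]$, take $m_N\deg(D_N)\,[F_N,t_N]$. For $n\geq1$, whenever Proposition~\ref{prop:element} provides a class $x\in K_n(F_N)$, take the image of $m_Nx$ in $K_n(\Aut(\Q))$.

The remaining case is that $n=2i-2\equiv6\pmod8$, $q$ is a power of $4$, $y$ is $2$-primary, and $F_N$ has a real place. At that place $t_N$ is, up to sign, a power of $\sqrt q$. Hence $t_N\in\Q$, and \eqref{eq:summand} factors through the transfer $K(F_N\otimes L_\ell)\to K(L_\ell)$. It suffices to find $x\in K_n(\Q)$ which induces the resulting classes in $K_n(L_\ell)$.

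Write $y$ as the Bockstein of $\tilde y\in K_{n+1}(D_N;\Z/2^a)$, and put
\[
c=m_N\,\mathrm{cor}_{F_N/\Q}\,e(\tilde y)\in H^1(\Q;\Z/2^a(i)).
\]
By (K1), the image of $\tilde y$ in $K_{n+1}(L_\ell;\Z/2^a)=H^1(L_\ell;\Z/2^a(i))$ is the restriction of $c$. Let $\varepsilon\in H^1(\Z[1/2];\Z/2^a(i))$ be the image of the Kummer class of $-1$ in $H^1(\Z[1/2];\Z/2)$. It is nonzero over $\Rb$, so one of $c$ and $c+\varepsilon$ vanishes over $\Rb$. By Lemma~\ref{lem:hasse}, that one is the edge class of some $\tilde x\in K_{n+1}(\Q;\Z/2^a)$. Let $x$ be the Bockstein of $\tilde x$.

It remains to check that $\varepsilon$, viewed in $K_{n+1}(L_\ell;\Z/2^a)$, has zero Bockstein for each $\ell$. For odd $\ell$ this is Lemma~\ref{lem:local}(2). The field $L_2=\Q_q$ contains the ring $R=\Z[\mu_3,1/2]$. Descent and (K2) also hold for $R$, and give
\[
K_{n+1}(R;\Z/2^a)\cong H^1(R;\Z/2^a(i)),\qquad K_n(R)\{2\}\cong H^2(R;\Z_2(i));
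\]
see \cite[VI.8]{Wei}. The ring $R$ has trivial Picard group, and $\Q(\mu_3)$ has one dyadic place and no real place. So $H^2(R;\Z/2)=0$, and hence $K_n(R)\{2\}=0$. The Bockstein of $\varepsilon$ thus vanishes already over $R$.
\end{proof}

\section{Questions for Future Work}\label{sec:questions}

Theorems~\ref{thm:fields} and~\ref{thm:degrees} are sharp, and so is Theorem~\ref{thm:main} over a prime field. For other finite fields one case is left open.

\begin{question}\label{q:residue}
Let $E$ be totally imaginary, with a residue field of characteristic $p$ which does not contain $\F_q$. Is there a map $K(\Var_{\F_q})\to K(\Aut(E))$, defined on the whole spectrum, which induces $\Zeta_\ell$ for every $\ell\neq p$?
\end{question}

The required maps exist on $\pi_0$ and on $\tau_{\geq1}$ separately. The proof of Lemma~\ref{lem:omega} also gives a positive answer for $f\cdot\Zeta_\ell$, since restricting $V_{N,p}$ from $\Q_q$ to $\Q_p$ multiplies its reduced dimension by $f$.

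\begin{question}
For which number fields $E$ can the descended zeta function be chosen to be a map of $E_\infty$-ring spectra?
\end{question}

Our functors $\omega^\pm$ take no account of tensor products. Milne's results \cite{Mil2} suggest that doing so leads to more delicate arithmetic.

\end{document}
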